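\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{exa}{Example}[section]

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\re}{\operatorname{Re}}

\title[On stochastic critical manifolds]{On stochastic critical manifolds:\\ A short proof of the leading-order approximation formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stochastic invariant manifolds, critical manifolds, Lyapunov--Perron integral, Taylor approximation, spectral gap.}
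\subjclass[2020]{37L10, 37L55, 37D10, 60H15}

\begin{document}

\begin{abstract}
Chekroun, Liu and Wang proved that the local critical manifolds of a stochastic evolution equation with linear multiplicative white noise are given, to the leading order $k$ of the nonlinearity, by an explicit Lyapunov--Perron integral. A short, self-contained proof of this theorem is presented. It rests on a scale of weights that is compatible with products and is preserved by the Green operator of the linear equation. Two substitutions in the fixed point equation then give the result.

Under the original hypotheses, the error improves from $o(\|\xi\|_\alpha^k)$ to $O(\|\xi\|_\alpha^{k+1})$, with an explicit random constant. The same argument shows that the factor $2k$ in the spectral condition can be replaced by $k$, as those authors conjectured. An example shows that no smaller factor suffices.
\end{abstract}

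\maketitle
\tableofcontents

\section{General Introduction}

Near the onset of an instability, the small solutions of a dissipative evolution equation are organized by a finite-dimensional invariant manifold, and the first nonzero Taylor term of this manifold often decides which bifurcation occurs. For deterministic equations the computation of that term is classical; see \emph{e.g.} \cite{Car81,Hen81,MW05}. In the presence of noise, the manifold and its Taylor coefficients depend on the past of the noise path. We refer to \cite{Box89} for the finite-dimensional theory and to \cite{DLS04} for the existence of such manifolds in infinite dimensions.

This article concerns the Stratonovich equation
\begin{equation}\label{SEE}
\dd u=\bigl(L_\lambda u+F(u)\bigr)\,\dd t+\sigma u\circ\dd W_t ,
\end{equation}
where $F$ starts with a homogeneous term $F_k$ of degree $k\ge2$. The main approximation theorem of Chekroun, Liu and Wang \cite[Theorem 6.2]{CLW13}, published as \cite[Theorem 6.1]{CLW15}, states that the local critical manifold of \eqref{SEE} is the graph of
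\begin{equation}\label{AF}\tag{AF}
\boxed{\;\fI_\lambda(\xi,\omega)=\int_{-\infty}^0 e^{\sigma(k-1)W_s(\omega)}\,e^{-sL_\lambda}P_\fs F_k\bigl(e^{sL_\lambda}\xi\bigr)\,\dd s\;}
\end{equation}
up to an error $o(\|\xi\|_\alpha^k)$, uniformly for $\lambda$ near its critical value. Here $\xi$ is the critical component and $P_\fs$ projects onto the other modes.

The formula is easy to guess. A small backward orbit on the manifold is close to the linear orbit, and on it $F$ is close to $F_k$. The difficulty is that both orbits may grow exponentially as $t\to-\infty$, and are amplified by the noise, so neither stays small. The purpose of this article is to show that, with suitable weights, the formal computation is already a proof.

\section{Approximation Formulas: Background and Main Contributions}

Deterministic approximations of random invariant manifolds, valid with large probability, were obtained in \cite{BW10} for quadratic nonlinearities and in \cite{CDZ11} for powers. The pathwise formula \eqref{AF} is due to \cite{CLW13}. It is applied to stochastic transitions in \cite{CLMW23}, where the theorem is recalled with its original spectral condition. More recently, Blessing and Rudik \cite{BR25} treated finite-dimensional rough differential equations. They obtain approximations of higher order by the method of \cite{Car81}, and they also adapt the leading-order argument of \cite{CLW15}, including its truncation of the leading term.

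The closest earlier proof is the original one, which has six steps. After an Ornstein--Uhlenbeck change of variables, it introduces an intermediate manifold in which $F_k$ is cut off. It compares the true manifold with this one through three integrals, controlled by a chain of inequalities between exponents, and then removes the cut-off by an exit-time estimate. Terms of orders $2k-1$ and $2k$ arise on the way, and they account for the spectral condition $\eta_\fs<2k\eta_\fc<0$.

We keep from \cite{CLW13} the comparison of the nonlinear orbit with the linear one, and the absorption of the noise by a small loss in the exponent. The use of one linear estimate at several exponential rates is familiar from the smoothness theory of center manifolds \cite{VV87}. The simplification comes from two observations.
\begin{itemize}
\item The truncated nonlinearity differs from the \emph{untruncated} $F_k$ by $O(\|x\|_\alpha^{k+1})$ on the \emph{whole} space. Hence no intermediate manifold and no exit time are needed.
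\item A single random variable defines a scale of weights $w_q$, one for each order $q$ of smallness. Orders add under products and are preserved by the Green operator. Hence none of the error integrals needs a separate estimate.
\end{itemize}

Section \ref{s:prelim} sets up the framework and constructs the manifold function. Section \ref{s:main} contains the error estimate (Theorem \ref{main}), the theorem of Chekroun, Liu and Wang (Corollary \ref{CLW}), and their proofs. Section \ref{s:hyp} settles the conjecture on the spectral condition made in \cite[Section 7]{CLW13}. Appendix \ref{s:app} checks that our manifold is the one defined there. No lemma of \cite{CLW13} is used.

\section{Preliminaries}\label{s:prelim}

\subsection{Standing hypotheses}\label{ss:hyp}
The framework is that of \cite{CLW13}.

\smallskip
{\bf The linear part.} Let $A$ be a sectorial operator with compact resolvent on a real separable Hilbert space $(\cH,\|\cdot\|)$, with spectrum in the open right half-plane. Fix $\alpha\in[0,1)$ and put $\cH_\alpha=D(A^\alpha)$, $\|x\|_\alpha=\|A^\alpha x\|$. This space is continuously embedded in $\cH$. Let $L_\lambda=-A+B_\lambda$, where $B_\lambda\colon D(A^{\alpha'})\to\cH$ is bounded for some $\alpha'<1$ and depends continuously on $\lambda$. List the eigenvalues $\beta_j(\lambda)$ of $L_\lambda$, with multiplicity, by decreasing real part. For an integer $m\ge1$ and an interval $\Lambda$, set
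\[
\eta_\fc=\inf_{\lambda\in\Lambda}\re\beta_m(\lambda),\qquad
\eta_\fs=\sup_{\lambda\in\Lambda}\re\beta_{m+1}(\lambda).
\]
We assume $\eta_\fs<\eta_\fc$ and fix numbers
\begin{equation}\label{etas}
\eta_\fs<\eta_2<\eta<\eta_1<\eta_\fc .
\end{equation}
Let $P_\fc$ be the spectral projector of the first $m$ eigenvalues, $\cH^\fc$ its range, and $P_\fs=\mathrm{Id}-P_\fc$. Their dependence on $\lambda$ is suppressed. The standard dichotomy estimates \cite[Theorems 1.5.3--1.5.4]{Hen81} read
\begin{equation}\label{dich}
\begin{aligned}
\|e^{tL_\lambda}P_\fs x\|_\alpha&\le Kt^{-\alpha}e^{\eta_2t}\|x\|, && t>0,\\
\|e^{tL_\lambda}P_\fc x\|_\alpha&\le Ke^{\eta_1t}\|x\|, && t\le0 .
\end{aligned}
\end{equation}
As in \cite{CLW13}, it is part of the framework that one constant $K\ge1$ serves for all $\lambda\in\Lambda$.

\smallskip
{\bf The nonlinearity.} The map $F\colon\cH_\alpha\to\cH$ is $C^1$ and
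\begin{equation}\label{taylor}
F(x)=F_k(x)+O(\|x\|_\alpha^{k+1})\qquad\text{as }x\to0,
\end{equation}
where $k\ge2$ and $F_k(x)=F_k(x,\dots,x)$ comes from a continuous $k$-linear map. In particular $F(0)=0$ and $DF(0)=0$. The higher smoothness assumed in \cite{CLW13} will not be needed.

\smallskip
{\bf The noise.} Here $\sigma\ge0$ and $W$ is a two-sided real Wiener process. We restrict to the set $\Omega$, of full measure, on which $W$ is continuous, $W_0=0$, and $W_t/t\to0$ as $t\to\pm\infty$.

\smallskip
Below, $C$ denotes a constant that may change from line to line. It never depends on $t$, $\xi$, $\omega$ or $\lambda\in\Lambda$.

\subsection{The linearized stochastic flow and its Green operator}
The linear part of \eqref{SEE} has the propagator $\Phi(t,s)=e^{\sigma(W_t-W_s)}e^{(t-s)L_\lambda}$. For $g\colon(-\infty,0]\to\cH$, put
\[
(\cG g)(t)=\int_{-\infty}^t\Phi(t,s)P_\fs g(s)\,\dd s-\int_t^0\Phi(t,s)P_\fc g(s)\,\dd s,\qquad t\le0 .
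\]

\begin{lem}\label{green}
Let $\beta\in(\eta_2,\eta_1)$, and let $g$ be continuous with $\|g(t)\|\le e^{\sigma W_t+\beta t}$ for $t\le0$. Then the integrals converge absolutely in $\cH_\alpha$, the function $\cG g$ is continuous, and
\[
\|(\cG g)(t)\|_\alpha\le\kappa(\beta)\,e^{\sigma W_t+\beta t},\qquad
\kappa(\beta):=K\Bigl(\frac{\Gamma(1-\alpha)}{(\beta-\eta_2)^{1-\alpha}}+\frac1{\eta_1-\beta}\Bigr).
\]
\end{lem}

\begin{proof}
The factors $e^{\pm\sigma W_s}$ cancel. With $\tau=|t-s|$, the estimates \eqref{dich} give
\[
\|(\cG g)(t)\|_\alpha\le Ke^{\sigma W_t+\beta t}\Bigl(\int_0^\infty\tau^{-\alpha}e^{-(\beta-\eta_2)\tau}\,\dd\tau+\int_0^\infty e^{-(\eta_1-\beta)\tau}\,\dd\tau\Bigr).
\]
Continuity follows by dominated convergence in the variable $\tau$.
\end{proof}

\subsection{The local manifold}\label{ss:manifold}
Let $\zeta\colon[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $F_\rho(x)=\zeta(\|x\|_\alpha/\rho)F(x)$. By the product rule and the mean value inequality,
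\[
\Lip(F_\rho)\le\bigl(1+2\sup|\zeta'|\bigr)\sup_{\|x\|_\alpha\le2\rho}\|DF(x)\|\longrightarrow0\qquad\text{as }\rho\to0 .
\]
We fix any $\rho>0$ such that
\begin{equation}\label{small}
\kappa(\eta)\Lip(F_\rho)\le\tfrac12 .
\end{equation}

Let $X$ be the Banach space of continuous $u\colon(-\infty,0]\to\cH_\alpha$ for which the norm $\|u\|_X=\sup_{t\le0}e^{-\sigma W_t-\eta t}\|u(t)\|_\alpha$ is finite. For $\xi\in\cH^\fc$, the linear orbit $v(t)=\Phi(t,0)\xi$ satisfies $\|v\|_X\le K\|\xi\|$. By Lemma \ref{green} and \eqref{small}, the map $u\mapsto\cG F_\rho(u)$ is $\frac12$-Lipschitz on $X$, and it vanishes at $0$. The Lyapunov--Perron equation
\begin{equation}\label{LP}
u=v+\cG F_\rho(u)
\end{equation}
therefore has a unique solution in $X$, and $\|u\|_X\le2\|v\|_X$. Thus
\begin{equation}\label{apriori}
\|u(t)\|_\alpha,\ \|v(t)\|_\alpha\le2K\|\xi\|\,e^{\sigma W_t+\eta t},\qquad t\le0 .
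\end{equation}

\begin{defi}\label{def}
The manifold function of \eqref{SEE} is
\[
\widehat h_\lambda(\xi,\omega):=P_\fs u(0)=\bigl(\cG F_\rho(u)\bigr)(0).
\]
With $z(\omega):=-\sigma\int_{-\infty}^0e^sW_s\,\dd s$, the manifold function of the conjugated random equation is
\[
h_\lambda(\xi,\omega):=e^{-z(\omega)}\,\widehat h_\lambda\bigl(e^{z(\omega)}\xi,\omega\bigr).
\]
The local manifolds are their graphs over the balls of $(\cH^\fc,\|\cdot\|_\alpha)$ with radii $\rho/(1+K)$ and $e^{-z}\rho/(1+K)$, respectively.
\end{defi}

These are the functions $\widehat h_\lambda$ and $h_\lambda$ of \cite{CLW13}; see Appendix \ref{s:app}. The local invariance and smoothness of their graphs belong to the existence theory \cite{DLS04} and play no role below.

\section{Local Stochastic Critical Manifolds: The Approximation Formula}\label{s:main}

\subsection{Statement of the results}
For $\nu>0$, let
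\begin{equation}\label{M}
M(\omega):=\sup_{t\le0}e^{\sigma W_t(\omega)+\nu t}.
\end{equation}
This is a random variable, since the supremum may be taken over rational $t$. It satisfies $1\le M<\infty$ on $\Omega$.

\begin{thm}\label{main}
Assume the hypotheses of \S\ref{ss:hyp} and \eqref{small}, and suppose that $\eta_2<k\eta<0$. Choose $\delta\in(0,1]$ and $\nu>0$ such that
\begin{equation}\label{gap}
\eta_2<(k+\delta)(\eta-\nu),
\end{equation}
which is always possible. Then the integral \eqref{AF} converges absolutely in $\cH_\alpha$, and there is a deterministic constant $C_*>0$ such that
\begin{equation}\label{est}
\boxed{\;\bigl\|\widehat h_\lambda(\xi,\omega)-\fI_\lambda(\xi,\omega)\bigr\|_\alpha\le C_*\,M(\omega)^{k-1+\delta}\,\|\xi\|_\alpha^{k+\delta}\;}
\end{equation}
for all $\xi\in\cH^\fc$, $\lambda\in\Lambda$ and $\omega\in\Omega$.
\end{thm}

Critical manifolds arise under the principle of exchange of stabilities: for $j\le m$ the number $\re\beta_j(\lambda)$ has the sign of $\lambda-\lambda_c$, while $\re\beta_{m+1}(\lambda_c)<0$. By continuity of the eigenvalues, every sufficiently short open interval $\Lambda=\Lambda_{2k}$ around $\lambda_c$ then satisfies $\eta_\fs<2k\eta_\fc<0$. The critical manifolds of \cite{CLW13} are the manifolds of Definition \ref{def} over such an interval, with the rates \eqref{etas} chosen so that
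\begin{equation}\label{2k}
\eta_2<2k\eta<0
\end{equation}
and with $\rho$ small enough that, in particular, \eqref{small} holds. Their approximations are
\[
\widehat h^{\mathrm{app}}_\lambda:=\fI_\lambda,\qquad h^{\mathrm{app}}_\lambda:=e^{(k-1)z}\,\fI_\lambda .
\]
The next statement is the theorem of Chekroun, Liu and Wang in full.

\begin{cor}\label{CLW}
In this setting, for every $\epsilon>0$ there are positive random variables
\[
\widehat r_\epsilon\le\frac{\rho}{1+K},\qquad r_\epsilon\le\frac{e^{-z}\rho}{1+K}
\]
such that, for all $\lambda\in\Lambda_{2k}$, $\omega\in\Omega$ and $\xi\in\cH^\fc$,
\begin{align*}
\|\widehat h_\lambda(\xi,\omega)-\widehat h^{\mathrm{app}}_\lambda(\xi,\omega)\|_\alpha&\le\epsilon\|\xi\|_\alpha^k &&\text{if }\|\xi\|_\alpha<\widehat r_\epsilon(\omega),\\
\|h_\lambda(\xi,\omega)-h^{\mathrm{app}}_\lambda(\xi,\omega)\|_\alpha&\le\epsilon\|\xi\|_\alpha^k &&\text{if }\|\xi\|_\alpha<r_\epsilon(\omega).
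\end{align*}
Moreover, \eqref{est} holds with $\delta=1$.
\end{cor}

\begin{rem}\hspace*{1em}
\begin{itemize}
\item[1)] For $\sigma>0$, the law of the maximum of a Brownian motion with negative drift \cite[Section 3.5]{KS91} gives $\mathbb P(M>x)=x^{-2\nu/\sigma^2}$ for $x\ge1$. The random constant in \eqref{est} thus has a known distribution.
\item[2)] The Taylor and pullback descriptions in \cite{CLW13} are rewritings of \eqref{AF}. If $L_\lambda$ is self-adjoint with orthonormal eigenvectors $e_j$, and $\xi=\sum_{i\le m}\xi_ie_i$, then for $n>m$ multilinearity gives
\[
\langle\fI_\lambda(\xi,\omega),e_n\rangle=\sum_{i_1,\dots,i_k\le m}\xi_{i_1}\cdots\xi_{i_k}\langle F_k(e_{i_1},\dots,e_{i_k}),e_n\rangle\int_{-\infty}^0e^{(\beta_{i_1}+\dots+\beta_{i_k}-\beta_n)s+\sigma(k-1)W_s}\,\dd s .
\]
In general, the part of \eqref{AF} over $[-T,0]$ is the value at time $0$ of the mild solution of $\dd y=(L_\lambda y+P_\fs F_k(v))\,\dd t+\sigma y\circ\dd W_t$ with $y(-T)=0$. Hence $\fI_\lambda$ is its limit as $T\to\infty$.
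\end{itemize}
\end{rem}

\subsection{Proofs of Theorem \ref{main} and Corollary \ref{CLW}}\hspace*{1em}

\smallskip
{\bf Skeleton of the proof.} Step 1 extends Taylor's formula to all of $\cH_\alpha$. Step 2 defines a weight $w_q$ that expresses ``of order $q$ in $\xi$'' on the whole half-line. Step 3 is then the formal computation
\[
u=O(w_1)\ \Longrightarrow\ u=v+O(w_{1+\delta})\ \Longrightarrow\ F_\rho(u)=F_k(v)+O(w_{k+\delta}).
\]

\begin{proof}[\bf Proof of Theorem \ref{main}]
{\bf Step 1. Global Taylor bounds.} For all $x,y\in\cH_\alpha$,
\begin{align}
\|F_\rho(x)\|&\le C\|x\|_\alpha^{1+\delta},\label{T1}\\
\|F_\rho(x)-F_k(x)\|&\le C\|x\|_\alpha^{k+\delta},\label{T2}\\
\|F_k(x)-F_k(y)\|&\le C(\|x\|_\alpha+\|y\|_\alpha)^{k-1}\|x-y\|_\alpha .\label{T3}
\end{align}
On a small ball around $0$ we have $F_\rho=F$, so \eqref{T1} and \eqref{T2} follow there from \eqref{taylor}. Outside that ball they hold because $\|F_\rho(x)\|\le C\|x\|_\alpha$ and $\|F_k(x)\|\le C\|x\|_\alpha^k$. Inequality \eqref{T3} follows by changing the arguments of $F_k$ one at a time.

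\medskip
{\bf Step 2. A scale of weights.} Fix $\xi$, $\lambda$ and $\omega$, and put $\gamma=\eta-\nu$. For $t\le0$ and $q\ge1$, let
\[
w_q(t):=\|\xi\|_\alpha\,e^{\sigma W_t+\eta t}\,\bigl(M\|\xi\|_\alpha\,e^{\gamma t}\bigr)^{q-1}.
\]
By \eqref{M} we have $w_1(t)\le M\|\xi\|_\alpha e^{\gamma t}$. Hence orders add:
\begin{equation}\label{mult}
w_1^{\,p}\,w_q\le w_{p+q},\qquad p\ge0,\ q\ge1 .
\end{equation}
Next, $w_q(t)$ is a multiple of $e^{\sigma W_t+\beta t}$ with $\beta=\eta+(q-1)\gamma$. For $1\le q\le k+\delta$, the inequalities $\gamma<\eta<0$ and \eqref{gap} give $\eta_2<(k+\delta)\gamma\le\beta\le\eta<\eta_1$. By Lemma \ref{green}, $\cG$ preserves these orders: for continuous $g$,
\begin{equation}\label{pres}
\|g\|\le w_q\text{ on }(-\infty,0]\quad\Longrightarrow\quad\|\cG g\|_\alpha\le Cw_q\text{ on }(-\infty,0].
\end{equation}

\medskip
{\bf Step 3. Two substitutions.} By \eqref{apriori}, $\|u\|_\alpha$ and $\|v\|_\alpha$ are at most $Cw_1$. By \eqref{T1} and \eqref{mult}, $\|F_\rho(u)\|\le Cw_{1+\delta}$. Then \eqref{LP} and \eqref{pres} yield
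\[
\|u-v\|_\alpha=\|\cG F_\rho(u)\|_\alpha\le Cw_{1+\delta}.
\]
It follows from \eqref{T2}, \eqref{T3} and \eqref{mult} that
\[
\|F_\rho(u)-F_k(v)\|\le Cw_1^{\,k+\delta}+Cw_1^{\,k-1}w_{1+\delta}\le Cw_{k+\delta}.
\]
Since $\|F_k(v)\|\le Cw_k$, the integral $(\cG F_k(v))(0)$ converges absolutely. It equals $\fI_\lambda(\xi,\omega)$, because $F_k(v(s))=e^{k\sigma W_s}F_k(e^{sL_\lambda}\xi)$. Applying \eqref{pres} once more, we obtain
\[
\|\widehat h_\lambda(\xi,\omega)-\fI_\lambda(\xi,\omega)\|_\alpha=\bigl\|\cG\bigl(F_\rho(u)-F_k(v)\bigr)(0)\bigr\|_\alpha\le Cw_{k+\delta}(0)=CM^{k-1+\delta}\|\xi\|_\alpha^{k+\delta}.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{CLW}]
By \eqref{2k} we have $\eta_2<2k\eta<(k+1)\eta$, so \eqref{gap} holds with $\delta=1$ and a small $\nu$. The error for $\widehat h_\lambda$ is therefore at most $C_*M^k\|\xi\|_\alpha^{k+1}$. By homogeneity, $h^{\mathrm{app}}_\lambda(\xi,\omega)=e^{-z}\fI_\lambda(e^z\xi,\omega)$, so the error for $h_\lambda$ is at most $C_*(e^zM)^k\|\xi\|_\alpha^{k+1}$. It remains to take
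\[
\widehat r_\epsilon=\min\Bigl\{\frac{\rho}{1+K},\ \frac{\epsilon}{C_*M^k}\Bigr\},\qquad
r_\epsilon=\min\Bigl\{\frac{e^{-z}\rho}{1+K},\ \frac{\epsilon}{C_*(e^zM)^k}\Bigr\}.\qedhere
\]
\end{proof}

\section{Stochastic Hyperbolic Manifolds and the Spectral Condition}\label{s:hyp}

Theorem \ref{main} does not use the exchange of stabilities, so $\cH^\fc$ may also contain modes that remain stable. This case is treated in \cite[Corollary 7.1]{CLW13} under the condition $\eta_2<2k\eta_1<0$. It is conjectured there that $\eta_2<k\eta_1<0$ is enough, and this is now immediate.

\begin{cor}\label{hyp}
Assume the hypotheses of \S\ref{ss:hyp} and $\eta_2<k\eta_1<0$. Let $\eta\in(\eta_2/k,\eta_1)$ and let $\rho$ satisfy \eqref{small}. Then, for every $\omega\in\Omega$ and uniformly in $\lambda\in\Lambda$,
\[
\|\widehat h_\lambda(\xi,\omega)-\fI_\lambda(\xi,\omega)\|_\alpha=o(\|\xi\|_\alpha^k)\qquad\text{as }\xi\to0 .
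\]
\end{cor}

\begin{proof}
We have $\eta_2<k\eta<0$, so \eqref{est} holds for some $\delta>0$.
\end{proof}

The same passage of \cite{CLW13} suggests, more broadly, that \eqref{AF} gives the leading order whenever it converges. For the manifolds of Definition \ref{def} this can fail, and the factor $k$ cannot be lowered.

\begin{exa}
Let $1<\mu<k$, $\alpha=0$ and $m=1$. In an orthonormal basis $(e_n)$, let
\[
Le_1=-e_1,\qquad Le_2=-\mu e_2,\qquad Le_n=-(k+n)e_n\quad(n\ge3),
\]
so that $\eta_\fc=-1$ and $\eta_\fs=-\mu$. Let $F(u)=x^{k+1}e_2+x^ke_3$, where $x=\langle u,e_1\rangle$. Then \eqref{AF} converges and is parallel to $e_3$.

Choose $\gamma<\eta<-1$ so close to $-1$ that $\eta>-\mu$ and $\gamma+k+1-\mu>0$. Choose $\eta_1,\eta_2,\rho$ as in \eqref{etas} and \eqref{small}, and define $M$ with $\nu=\eta-\gamma$. For $T\ge1$, take $\xi=re_1$ with $r=\rho e^{\gamma T}/(2KM)$. By \eqref{apriori} we have $\|u(t)\|\le\rho$ on $[-T,0]$, so the cut-off equals $1$ there. Since $P_\fc F_\rho=0$, we also have $x(t)=re^{\sigma W_t-t}$. The integrand defining $\langle\widehat h(\xi,\omega),e_2\rangle$ is thus nonnegative, and
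\[
\frac{\|\widehat h(\xi,\omega)-\fI(\xi,\omega)\|}{r^k}\ge r\int_{-T}^{1-T}e^{k\sigma W_s-(k+1-\mu)s}\,\dd s=e^{(\gamma+k+1-\mu)T+o(T)}.
\]
As $T\to\infty$, the right-hand side tends to infinity while $r\to0$.
\end{exa}

\appendix
\section{Identification with the Ornstein--Uhlenbeck Formulation}\label{s:app}

Let $z_t=\sigma W_t-\sigma\int_{-\infty}^te^{s-t}W_s\,\dd s$ be the stationary Ornstein--Uhlenbeck process, so that $z_0=z$. The derivative of $z_t-\sigma W_t$ is $-z_t$. With $Z_t=\int_0^tz_s\,\dd s$, this gives
\begin{equation}\label{OU}
z_t+Z_t=z_0+\sigma W_t .
\end{equation}
In \cite{CLW13}, $h_\lambda(\xi,\omega)$ is defined as $P_\fs\phi(0)$. Here $\phi$ is the unique continuous solution, with $\sup_{t\le0}e^{-\eta t-Z_t}\|\phi(t)\|_\alpha<\infty$, of
\[
\phi(t)=e^{Z_t}e^{tL_\lambda}\xi+\int_{-\infty}^te^{Z_t-Z_s}e^{(t-s)L_\lambda}P_\fs f(s)\,\dd s-\int_t^0e^{Z_t-Z_s}e^{(t-s)L_\lambda}P_\fc f(s)\,\dd s,
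\]
where $f(s)=e^{-z_s}F_\rho(e^{z_s}\phi(s))$. One then sets $\widehat h_\lambda(\xi,\omega)=e^zh_\lambda(e^{-z}\xi,\omega)$.

Put $u(t)=e^{z_t}\phi(t)$ and multiply the equation by $e^{z_t}$. By \eqref{OU}, the equation becomes \eqref{LP} with $e^z\xi$ in place of $\xi$, and the growth condition becomes $u\in X$. Hence $P_\fs\phi(0)=e^{-z}P_\fs u(0)$, and both functions agree with those of Definition \ref{def}.

\end{document}
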